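\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\loo}{^{[-i]}}
\newcommand{\Op}{O_{\prec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Randomly initialized phase retrieval]{Randomly initialized gradient descent for phase retrieval at the optimal sample size}
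\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradient descent on the least squares loss, with a constant step size and a random starting point, is the simplest algorithm for phase retrieval and a standard test case in nonconvex estimation. Chen, Chi, Fan and Ma proved that it recovers a signal in $\R^n$ in logarithmically many iterations from $m\gtrsim n\log^{13}m$ Gaussian measurements, and asked how many are really needed.

This paper shows that the answer is of order $n\log n$. With $m\geq Cn\log n$ measurements, the unmodified algorithm reaches accuracy $\eps$ in $O(\log(n/\eps))$ iterations. With $m=o(n\log n)$ measurements, no step size has this property. In particular, a random start needs the same order of samples as a spectral start.

The proof rests on an entrywise leave-one-out representation of the kind developed by Bao, Han and Xu for approximate message passing. It expresses the influence of a measurement on its own fitted value through normalized traces of products of Hessians. We bound these traces over $\log n$ iterations by showing that their state evolution preserves positivity.
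\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

In real Gaussian phase retrieval, a unit vector $x_*\in\R^n$ is to be recovered, up to sign, from the squares of $y_i=\ip{a_i}{x_*}$, $i\in[m]$. Here $a_1,\dots,a_m$ are independent $\mathcal N(0,I_n)$ vectors. The most direct approach is gradient descent on the least squares loss:
\begin{equation}\label{eq:GD}
x_{t+1}=x_t-\eta\nabla f(x_t),\qquad f(x)=\frac1{4m}\sum_{i\in[m]}\big(\ip{a_i}{x}^2-y_i^2\big)^2 .
\end{equation}

When $x_0$ is a spectral estimator, \eqref{eq:GD} is the Wirtinger flow of Cand\`es, Li and Soltanolkotabi \cite{CLS}. Ma, Wang, Chi and Chen \cite{MWCC} showed that it converges linearly, with a nearly constant step size, once $m\gtrsim n\log n$. A second line of work studies the landscape of $f$. In the complex model there are no spurious local minima when $m\gtrsim n\log^3n$ \cite{SQW}, and this condition was lowered to $m\gtrsim n\log n$ in \cite{CHLW}. A landscape result does not say how long \eqref{eq:GD} stays near saddle points, or whether a constant step size is stable.

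The trajectory from a random start $x_0\sim\mathcal N(0,I_n/n)$ was analyzed by Chen, Chi, Fan and Ma \cite{CCFM}. They proved that, for a small constant $\eta$, accuracy $\eps$ is reached in $O(\log n+\log(1/\eps))$ iterations provided that
\begin{equation}\label{eq:CCFM}
m\gtrsim n\log^{13}m ,
\end{equation}
and they posed the true sample complexity as an open problem. Their result has been extended to non-Gaussian designs with large aspect ratios \cite{Han}. Smaller sample sizes are known for other procedures. Examples are online stochastic gradient descent \cite{TV,BGJ}, gradient descent for a truncated link function \cite{KJWSM}, and approximate message passing (AMP) \cite{CSX}. To our knowledge, the order of the sample size required by \eqref{eq:GD} itself has remained unknown.

The purpose of this paper is to determine that order. Theorem \ref{thm:main} replaces \eqref{eq:CCFM} by $m\gtrsim n\log n$. Theorem \ref{thm:lower} shows that this cannot be improved.

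\subsection{A leave-one-out representation of the fitted values}

A constant step size is stable as long as the iterates are \emph{incoherent}, meaning that
\begin{equation}\label{eq:incoh}
\max_{i\in[m]}\abs{\ip{a_i}{x_t}}\lesssim\sqrt{\log n}.
\end{equation}
In \cite{MWCC,CCFM}, \eqref{eq:incoh} is proved by comparing $x_t$ with the iterate $x_t\loo$ computed without the $i$-th measurement, and bounding $\ip{a_i}{x_t-x_t\loo}$ by the Cauchy--Schwarz inequality.

This method has a natural limit. Put $\delta=m/n$. From a random start, the iterates spend about $\log n$ steps near the saddle set $\{x\perp x_*,\ \norm{x}^2=1/3\}$. The population loss is flat along this set, while the empirical Hessian fluctuates on a scale of at least $\delta^{-1/2}$. A norm bound on $x_t-x_t\loo$ must therefore allow for a factor $\exp(c\delta^{-1/2}\log n)$. When $\delta\asymp\log n$, this exceeds every power of $\log n$.

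We follow instead the idea of Bao, Han and Xu \cite{BHX}. They unroll the leave-one-out error of AMP exactly, as a sum of quadratic forms in the omitted row. These forms concentrate around normalized traces, so it is enough to control traces rather than norms. For \eqref{eq:GD} this leads to a representation of the form
\begin{equation}\label{eq:intro_rep}
\ip{a_i}{x_t}\approx \ip{x_t}{x_*}\,y_i+h_{i,t}-\frac\eta\delta\sum_{s<t}K(t,s+1)\big(\ip{a_i}{x_s}^2-y_i^2\big)\ip{a_i}{x_s};
\end{equation}
see Proposition \ref{prop:loo}. Here $h_{i,t}$ is a Gaussian field built from a leave-one-out iterate. The kernel $K(t,s)$ is the normalized trace of the Jacobian of the iteration from time $s$ to time $t$, restricted to $x_*^\perp$. The error in \eqref{eq:intro_rep} is polynomially small in $n$, which leaves room for the factor above.

\subsection{Proof techniques}

In \cite{BHX} the traces vanish to leading order, because of the Onsager correction in AMP. Gradient descent has no such correction, and $K$ is of order one. Also, the bounds of \cite{BHX} grow like $(\log n)^{ct^3}$, whereas we need $t\asymp\log n$. So the trace control requires a different argument.

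From \eqref{eq:intro_rep} and Gaussian integration by parts we derive a closed system of approximate equations for $K$ and for the Gram matrix $\Sigma$ of the iterates. These are the equations of dynamical mean-field theory; see \cite{MUZ} for phase retrieval and \cite{CCM} for a rigorous treatment on bounded time intervals. Near the saddle set they resemble the equations of a spherical spin glass \cite{CK}. We do not solve them or prove that they are stable. We show that they keep $K$ and $\Sigma$ entrywise nonnegative, up to a polynomially small error.

Positivity is useful for the following reason. The diagonal entry $\Sigma(t,t)$ is bounded, and it is a quadratic form in $K(t,\cdot)$. Since no cancellation is possible, this bounds $\sum_sK(t,s)$. The bound is strong enough for the cubic term in \eqref{eq:intro_rep} to pull back any fitted value that exceeds $C\sqrt{\log n}$.

Several ingredients have precedents. For spherical spin glasses, nonnegativity of the correlation and the response is used in \cite{DGM}, and a bound on the integrated response by a variance appears in \cite{BDG}. Leave-one-out expansions with a trace as the reaction coefficient go back at least to \cite{EBBLY} for convex estimators. The use of the signs of the $y_i$ in Section \ref{sec:proof_trunc} is taken from \cite{CCFM}. The invariant cone arguments are classical.

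\subsection{Organization}

Section \ref{sec:main} states the results. Section \ref{sec:steps} contains the main steps of the proof of Theorem \ref{thm:main}, including the trace control. The supporting propositions are proved in Section \ref{sec:tech}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and three auxiliary lemmas are collected in the Appendix.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$ and $[0:T]=\{0,\dots,T\}$. The symbol $\norm{\cdot}$ is the Euclidean or operator norm, $\norm{\cdot}_F$ is the Frobenius norm, and $\norm{\cdot}_{L^p}$ is the $L^p$ norm of a random variable. We put $\dist(x)=\min_\pm\norm{x\pm x_*}$ and $u_\pm=\max(\pm u,0)$. The letters $C,c$, and the constants implicit in $O(\cdot)$, are universal and may change from line to line. We use standard Gaussian tail bounds, Gaussian concentration for Lipschitz functions, and the Hanson--Wright inequality, all as in \cite{Ver}.

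\section{Main results}\label{sec:main}

\subsection{Global convergence}

\begin{theorem}\label{thm:main}
There are universal constants $\eta_0,C_*>0$ with the following property. Fix $\eta\in(0,\eta_0]$, and suppose that
\[
C_*\,n\log n\leq m\leq n\log^{15}n .
\]
Let $x_0\sim\mathcal N(0,I_n/n)$ be independent of the data. With probability tending to one as $n\to\infty$, there is $t_0\leq3\eta^{-1}\log n$ such that the iterates \eqref{eq:GD} satisfy
\[
\dist(x_t)\leq(1-\eta)^{t-t_0}\quad\text{for all }t\geq t_0,
\]
and moreover $\sup_{t\geq0}\max_{i\in[m]}\abs{\ip{a_i}{x_t}}\leq C_*\sqrt{\log n}$.
\end{theorem}

The upper bound on $m$ is only for convenience, since larger sample sizes fall in the range \eqref{eq:CCFM} treated in \cite{CCFM}.

\subsection{A matching lower bound}

\begin{theorem}\label{thm:lower}
Let $n\leq m\leq n^2$. With probability tending to one over the data, the following hold for every $\eta>0$ and Lebesgue-almost every $x_0\in\R^n$.
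\begin{enumerate}
\item If $m\leq\eta n\log n$, then $\dist(x_t)$ does not tend to zero.
\item In all cases, $\limsup_{t\to\infty}\dist(x_t)^{1/t}\geq1-3m/(n\log n)$.
\end{enumerate}
\end{theorem}

So for every fixed $\eta\leq\eta_0$, the sample complexity of randomly initialized gradient descent is of order $n\log n$. By part (2), letting $\eta$ depend on $n$ or on the data does not restore a dimension-free linear rate when $m=o(n\log n)$.

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item Theorem \ref{thm:lower} is the easy half. It reflects the poor conditioning of $\nabla^2f(x_*)$ caused by the largest measurement. Related effects on the local landscape are studied in \cite{LWW}.
\item The algorithm in Theorem \ref{thm:main} uses no truncation, projection, added noise or sample splitting. A truncated loss appears only in the proof.
\item We do not identify a sharp constant in front of $n\log n$. We also do not decide whether gradient flow, with no restriction on the running time, recovers $x_*$ from $O(n)$ measurements, as predicted for a spherical version in \cite{SM}.
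\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}: main steps}\label{sec:steps}

In Sections \ref{sec:steps} and \ref{sec:tech} we denote the ambient dimension by $n+1$. By rotation invariance we take $x_*=e_1$. Write $a_i=(y_i,b_i)$ and $x=(\alpha,w)$ with $b_i,w\in\R^n$, and let $B$ be the matrix with rows $b_i$. Put
\[
\delta=\frac mn,\qquad\theta=\frac\eta\delta,\qquad T=\lfloor4\eta^{-1}\log n\rfloor,\qquad L=C_0\sqrt{\log n}.
\]

We choose constants in the following order: $\eta_0$ small, $\kappa$ small, $C_0$ large, $\eps\leq\kappa^2$ small, and finally $C_*$ so large that
\begin{equation}\label{eq:Ldelta}
L^2\leq\eps^2\delta,\qquad\theta T\leq\eps .
\end{equation}
The constants $C,c$ do not depend on $\eta,\kappa,C_0,\eps$ or $C_*$. The constants $C_\kappa$ depend on $\kappa$ only. All statements are for large $n$.

We write $X\prec X'$, or $X=\Op(X')$, if $\abs X\leq n^{C\kappa}X'$. For arrays indexed by time, this is meant entrywise. Note that $T,\delta,L,C_\kappa,\eta^{-1}\prec1$. Only finitely many exponents $C$ occur, and we take $\kappa$ so small that $C\kappa\leq1/100$ for all of them. An event holds \emph{with overwhelming probability} if its complement has probability at most $\exp(-n^{\gamma})$ for some fixed $\gamma>0$.

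\subsection{A truncated iteration}

Define $g(u,y)$ by $g(0,y)=0$ and
\[
g'(u,y):=\partial_ug(u,y)=3\min(u^2,L^2)-y^2 .
\]
Then $g(u,y)=(u^2-y^2)u$ for $\abs u\leq L$, and $g'$ is $6L$-Lipschitz in $u$. For $\abs y\leq L$, \eqref{eq:Ldelta} gives
\begin{equation}\label{eq:gbounds}
\abs{g'}\leq3L^2,\qquad\theta\abs{g'}\leq\eta\eps,\qquad\abs{g(u,y)}\leq\min\big(3L^2\abs u,\ \abs u^3+y^2\abs u\big).
\end{equation}
Let $\tilde f$ be a function with gradient $m^{-1}\sum_ig(\ip{a_i}x,y_i)a_i$, and let $\tilde f\loo$ be obtained by omitting the $i$-th summand. The population loss $F=\E f$ satisfies
\[
\nabla F(x)=(3\norm x^2-1)x-2\alpha e_1,\qquad\nabla^2F(x)=(3\norm x^2-1)I+6xx^\top-2e_1e_1^\top .
\]

Call a $C^2$ function $\Psi$ \emph{regular} if $\nabla\Psi(0)=0$ and $\norm{\nabla^2\Psi(x)-\nabla^2F(x)}\leq2\eps$ for $\norm x\leq3$. Given $y$, let $\mathcal G$ be the set of matrices $B$ such that $\norm B\leq2\sqrt m$, $\max_i\norm{b_i}\leq2\sqrt n$, and the functions $\tilde f$ and $\tilde f\loo$, $i\in[m]$, are regular.

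\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the pair $(y,w_0)$ has the following properties:
\begin{enumerate}
\item $\norm{w_0}=1+o(1)$, $\max_i\abs{y_i}\leq3\sqrt{\log n}$ and $m^{-1}\sum_ie^{y_i^2/4}\leq2$;
\item the empirical moments of $y$ of orders $2,4,6$ equal $1,3,15$ up to $o(1)$;
\item $\Prob(B\in\mathcal G\mid y)\geq1-e^{-\sqrt n}$.
\end{enumerate}
\end{lemma}

We call such a pair \emph{typical}. Let $\tilde x_t=(\tilde\alpha_t,\tilde w_t)$ be the gradient descent iterates for $\tilde f$, started at $x_0$. We first show that they converge. The rest of the proof shows that they never reach the truncation level.

\begin{definition}\label{def:adm}
Let $T_1$ be a large constant depending on $\kappa$, and write $\tau'=\tau+\lceil T_1/\eta\rceil$. A sequence $\alpha\in[-2,2]^{[0:T]}$ and an integer $0\leq\tau\leq2\eta^{-1}\log n$ form an \emph{admissible pair} if the following hold.
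\begin{enumerate}
\item[(A1)] For $t\leq\tau$ we have $\abs{\alpha_t}\leq2\kappa$ and $\abs{\alpha_t-\bar\alpha_t}\leq n^{-2/5}$, where $\bar\alpha$ is some nonnegative nondecreasing sequence.
\item[(A2)] For $t\geq\tau'$ we have $\abs{\alpha_t-1}\leq1/100$.
\end{enumerate}
Let $\mathcal A$ be the set of admissible pairs with all $\alpha_t\in n^{-2}\mathbb Z$.
\end{definition}

Since $\log\abs{\mathcal A}\leq C\eta^{-1}\log^2n$, events of overwhelming probability can be intersected over $\mathcal A$. Let $\hat\tau$ be the first time at which $\abs{\tilde\alpha_t}\geq\kappa$, and let $\hat\alpha_t$ be $\tilde\alpha_t$ rounded to $n^{-2}\mathbb Z$.

\begin{proposition}\label{prop:trunc}
Outside an event of probability $o(1)$, we have $\hat\tau\leq2\eta^{-1}\log n$, and if $\tilde\alpha_{\hat\tau}>0$, then $(\hat\alpha,\hat\tau)\in\mathcal A$ and
\[
\norm{\tilde x_t-e_1}\leq(1-\eta)^{t-\hat\tau'}/200\quad\text{for all }t\geq\hat\tau'.
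\]
\end{proposition}

\subsection{Decomposition via the leave-one-out iteration}

Perturbations in the signal direction grow by a factor of about $\sqrt n$. We remove this instability by prescribing the signal coordinate. Until Section \ref{sec:finish}, we fix a typical pair $(y,w_0)$ and an admissible pair $(\alpha,\tau)$, so that only $B$ is random. All estimates are uniform in these choices. Consider the \emph{driven iteration}
\begin{equation}\label{eq:driven}
w_{t+1}=w_t-\frac\eta m\sum_{j\in[m]}g(u_{j,t},y_j)\,b_j,\qquad u_{j,t}=\alpha_ty_j+\ip{b_j}{w_t}.
\end{equation}
Let $w_t\loo$ be the same iteration with the $i$-th summand omitted. It is independent of $b_i$. Define
\begin{gather*}
h_{i,t}=\ip{b_i}{w_t\loo},\qquad H_t=\nabla_w^2\tilde f(\alpha_t,w_t),\\
\Phi(t,s)=(I-\eta H_{t-1})\cdots(I-\eta H_s),
\end{gather*}
with $\Phi(t,t)=I$ and $\Phi(t,s)=0$ for $s>t$.

\begin{lemma}\label{lem:apriori}
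Let $B\in\mathcal G$.
\begin{enumerate}
\item For all $t$ we have $\norm{w_t},\norm{w_t\loo}\leq1.1$. For $t\leq\tau$ we have $\norm{w_t}^2\geq1/3-\kappa$.
\item $\sum_{t<\tau}\norm{w_{t+1}-w_t}\leq C\sqrt{\log n}$.
\item Let $H_r'$ be an average of $\nabla_w^2\tilde f$, or of some $\nabla^2_w\tilde f\loo$, over points within distance $\kappa$ of $(\alpha_r,w_r)$. Then
\[
\prod_{s\leq r<t}\big(\norm{I-\eta H'_r}+\eta\eps\big)\leq C_\kappa e^{C\kappa\eta(t-s)}\prec1 .
\]
\item Suppose that $w'_0=w_0$, $\norm{w'_t}\leq2$, and $w'$ satisfies \eqref{eq:driven} up to an error of norm at most $\zeta$ at each step. Then $\norm{w_t'-w_t}\prec\zeta$.
\end{enumerate}
\end{lemma}

From now on, sequences in time are vectors indexed by $[0:T]$. Let $Z$ be the shift, so that $(Zv)_0=0$ and $(Zv)_{t+1}=v_t$. Put $g_i=(g(u_{i,t},y_i))_t$ and $D_i=\diag(g'(u_{i,t},y_i))_t$, and define
\begin{gather*}
K_B(t,s)=\frac1n\tr\Phi(t,s),\qquad\Sigma_B(t,s)=\ip{w_t}{w_s},\\
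G_i(t,s)=\frac1n\ip{b_i}{\Phi(t,s)b_i}.
\end{gather*}
The next proposition is the precise form of \eqref{eq:intro_rep}.

\begin{proposition}\label{prop:loo}
There is a deterministic $B_0\in\mathcal G$ such that, with $K=K_{B_0}$ and $\Sigma=\Sigma_{B_0}$, the following hold with overwhelming probability for all $i\in[m]$. We have $u_i,G_i\prec1$, the quantities $K_B-K$, $\Sigma_B-\Sigma$ and $\norm{w_t-w_t\loo}$ are $\Op(n^{-1/2})$, and
\begin{align}
u_i&=y_i\alpha+h_i-\theta KZg_i+\Op(n^{-1/2}),\label{eq:rep_u}\\
G_i&=K-\theta KZD_iG_i+\Op(n^{-1/2}).\label{eq:rep_G}
\end{align}
\end{proposition}

Since $B_0\in\mathcal G$, Lemma \ref{lem:apriori} applies to $K$ and $\Sigma$. We write $\sigma_t=\Sigma(t,t)^{1/2}$.

\subsection{The state evolution}

Let $Y$ be uniformly distributed on $y_1,\dots,y_m$, and let $h\sim\mathcal N(0,\Sigma)$ be independent of $Y$. For an input $z\in\R^{[0:T]}$, define $U$ recursively by
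\begin{equation}\label{eq:scalar}
U=z-\theta KZg,\qquad g_t=g(U_t,Y).
\end{equation}
The input is $z=Y\alpha+h$ unless we say otherwise. Put
\[
D_t=g'(U_t,Y),\qquad D=\diag(D_t)_t,\qquad G=(I+\theta KZD)^{-1}K .
\]
Then $(I+\theta KZD)^{-1}=I-\theta GZD$. So the Jacobian $J=\partial g/\partial z$ satisfies
\begin{equation}\label{eq:J}
J=D-\theta DGZD,\qquad JK=DG.
\end{equation}
By Lemma \ref{lem:apriori}(3), the identity $G=K-\theta KZDG$ and Lemma \ref{lem:gronwall},
\begin{equation}\label{eq:Gcrude}
\abs{K(t,s)}+\abs{G(t,s)}\leq C_\kappa e^{C\kappa\eta(t-s)}\prec1 .
\end{equation}
This uses only that $D$ is diagonal with $\theta\abs{D_t}\leq\eta\eps$, and that $C_\kappa\eps\leq\kappa$.

The matrix $K$ is lower triangular with unit diagonal. So we can write
\[
K^{-1}=I-ZP
\]
with $P$ lower triangular. The last row of $P$ plays no role, and we set it equal to that of $I-\eta\E J$. Finally, put
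\[
Q(t,s)=\E[g_tg_s],\qquad\Xi=K^{-1}\Sigma(K^{-1})^\top .
\]

\begin{proposition}\label{prop:SE}
Up to errors $\Op(n^{-1/4})$, we have
\begin{align}
P&=I-\eta\,\E D+\eta\theta\,\E[DGZD],\label{eq:SE_P}\\
\Sigma(t+1,s)&=(P\Sigma)(t,s)+\eta\theta\sum_{r<s}K(s,r+1)Q(t,r)\qquad(t<T),\label{eq:SE_Sigma}\\
\Xi&=\diag(\sigma_0^2,0,\dots,0)+\eta\theta\,ZQZ^\top .\label{eq:SE_Xi}
\end{align}
\end{proposition}

\subsection{The trace control}

For a large universal constant $C_1$, let
\[
S_t=\eta\sum_{s\leq t}\abs{K(t,s)},\qquad\bar S=\min(C_1\log n,\ \delta^{4/5}).
\]
Note that $\bar S/\delta\to0$. The bound \eqref{eq:Gcrude} only gives $S_t\leq n^{C\kappa}$. The following proposition is the core of the proof.

\begin{proposition}\label{prop:trace}
\leavevmode
\begin{enumerate}
\item For $t\leq\tau$ we have $S_t\leq\bar S$. For $t<\tau$ we have
\begin{equation}\label{eq:key}
\Big\lvert P(t,t)-\frac{\sigma_{t+1}}{\sigma_t}\Big\rvert+\sum_{s<t}\abs{P(t,s)}\leq C\theta\bar S .
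\end{equation}
\item For $\tau\leq t<T$ we have $\sum_{s<t}\abs{P(t,s)}\leq\eta\eps$ and $0\leq P(t,t)\leq1+2\eta$. If $t\geq\tau'$, then also $P(t,t)\leq1-\eta$.
\end{enumerate}
\end{proposition}

\subsubsection{The leading order picture}

This paragraph is motivation only. On the saddle set we expect $U\approx h$ and $\sigma_t^2\approx1/3$. Then
\[
\E[D_tD_s]\approx2+18\,\Sigma(t,s)^2,\qquad Q(t,s)\approx2\,\Sigma(t,s)+6\,\Sigma(t,s)^3 .
\]
If also $G\approx K$, then \eqref{eq:SE_P} and \eqref{eq:SE_Xi} propagate the inequalities $P,K,\Xi,\Sigma\geq0$. However, these approximations have errors that are only polynomially small in $\delta$, and such errors could be amplified over $\log n$ steps. We therefore show that they are \emph{relative} errors, which do not change signs.

\subsubsection{Moments and positivity}

\begin{lemma}\label{lem:moments}
Suppose that $S_t\leq C_\kappa\bar S$ for $t\leq t_1$. Take the input $z=\lambda Y\alpha+h$ with $\lambda\in[0,1]$. Then, for every fixed $p$,
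\[
\max_{t\leq t_1}\norm{D_t-(3z_t^2-Y^2)}_{L^p}=o(1).
\]
\end{lemma}

\begin{proof}
Consider the event that $\abs Y+\max_t\abs{z_t}\leq\delta^{1/20}$. On it, \eqref{eq:gbounds}, \eqref{eq:scalar} and induction on $t$ give
\[
\abs{U_t-z_t}\leq C_\kappa(\bar S/\delta)\,\delta^{3/20}\leq C_\kappa\delta^{-1/20}.
\]
The complement has probability at most $CT\exp(-c\delta^{1/10})$. This is smaller than every power of $1/\delta$, because $T\leq\delta/\eta$. We always have $\abs{D_t}\leq\delta$. The claim follows since $Y$ and $z_t$ are subgaussian and $L\to\infty$.
\end{proof}

In particular, under the hypothesis of the lemma, \eqref{eq:SE_P} gives
\begin{equation}\label{eq:Pdiag}
P(t,t)=1-\eta\big(3\sigma_t^2+3\alpha_t^2-1+o(1)\big)\geq1/2,\qquad t\leq t_1 .
\end{equation}

\begin{lemma}\label{lem:pos}
Suppose that $t_1\leq\tau$ and $S_t\leq2\bar S$ for $t\leq t_1$. Then the following hold for $s,t\leq t_1$.
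\begin{enumerate}
\item $K(t,s)\geq-\Op(n^{-1/4})$ and $\Sigma(t,s)\geq-\Op(n^{-1/4})$.
\item $\Sigma(t,s)-\Op(n^{-1/4})\leq Q(t,s)\leq C$.
\item $\omega_t:=\norm{\eta\sum_{r<t}\abs{G(t,r+1)D_r}}_{L^2}\leq C\bar S$, and $\sum_{r<t}\abs{P(t,r)}\leq C\theta\bar S$.
\end{enumerate}
\end{lemma}

\begin{proof}
All time indices in this proof lie in $[0:t_1]$. For $\rho\in[0,1]$, let $h'=\rho h+\sqrt{1-\rho^2}\,h''$, where $h''$ is an independent copy of $h$. Let $D',G'$ be computed from the input $Y\alpha+h'$. By Lemma \ref{lem:moments} and (A1),
\begin{equation}\label{eq:DD}
\E[D_tD_s']=(3\sigma_t^2-1)(3\sigma_s^2-1)+2+18\rho^2\Sigma(t,s)^2+O(\kappa)\geq3/2 .
\end{equation}
Here we used $-3\kappa\leq3\sigma_t^2-1\leq3$.

\smallskip
\noindent(\textbf{Step 1}). We compare $G$ with $K$ multiplicatively. Split $P=P_+-P_-$ entrywise, and put
\[
\bar K=(I-ZP_+)^{-1},\qquad\bar G=\big(I-Z(P_+-\theta D)\big)^{-1}.
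\]
Expanding the inverse gives
\[
\bar K(t,s)=\sum_{s=s_0<s_1<\dots<s_k=t}\ \prod_{j=1}^kP_+(s_j-1,s_{j-1})\geq0 .
\]
In the same expansion of $\bar G$, each diagonal factor $P(r,r)$ is multiplied by $1-\theta D_r/P(r,r)$. By \eqref{eq:Pdiag} and $D_r\geq-Y^2$, this multiplier lies in $[1-2\theta\abs{D_r},\,1+2\theta Y^2]$. Each $r$ occurs at most once in each product. Since $\theta T\leq\eps$, we obtain, entrywise and for every input,
\begin{equation}\label{eq:ratio}
0\leq\bar G\leq e^{2\eps Y^2}\bar K,\qquad\abs{\bar G-\bar K}\leq X\bar K,
\end{equation}
where $X=2\theta\sum_{r\leq t_1}\abs{D_r}+e^{2\eps Y^2}-1$. For the inputs in Lemma \ref{lem:moments} we have $\norm X_{L^8}\leq C\eps$.

\smallskip
\noindent(\textbf{Step 2}). We show that $p_t:=\sum_rP_-(t,r)\prec n^{-1/4}$. Since $G^{-1}=K^{-1}+\theta ZD$, the resolvent identity gives
\begin{equation}\label{eq:resolvent}
\bar K-K=KZP_-\bar K,\qquad\bar G-G=GZP_-\bar G .
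\end{equation}
Suppose inductively that $p_s\leq n^{-1/10}$ for $s<t$. Then the first identity and \eqref{eq:Gcrude} give
\begin{equation}\label{eq:Kbar}
\eta\sum_r\bar K(s,r)\leq3\bar S,\qquad s\leq t .
\end{equation}
By \eqref{eq:DD} with $\rho=1$ and \eqref{eq:ratio},
\[
\E[D_t\bar G(t,r+1)D_r]\geq(3/2-C\eps)\bar K(t,r+1)\geq0 .
\]
So in \eqref{eq:SE_P}, only the error term and $G-\bar G$ can contribute to $P_-$. By \eqref{eq:Gcrude}, \eqref{eq:ratio} and \eqref{eq:resolvent},
\[
\abs{(\bar G-G)(t,r)}\leq C_\kappa e^{2\eps Y^2}\sum_{s<t}e^{C\kappa\eta(t-s)}(P_-\bar K)(s,r).
\]
Since $\E[\abs{D_tD_r}e^{2\eps Y^2}]\leq C$, summing over $r$ and using \eqref{eq:Kbar} yields
\begin{equation}\label{eq:loop}
p_t\leq\Op(n^{-1/4})+C_\kappa\frac{\bar S}\delta\,\eta\sum_{s<t}e^{C\kappa\eta(t-s)}p_s .
\end{equation}
The same inequality holds at all earlier times, and $C_\kappa\bar S/\delta\leq\kappa$. Lemma \ref{lem:gronwall} gives $p_t\prec n^{-1/4}$, which closes the induction.

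Now $e^{2\eps Y^2}\prec1$, so \eqref{eq:resolvent} shows that, for every input,
\begin{equation}\label{eq:close}
K-\bar K=\Op(n^{-1/4}),\qquad G-\bar G=\Op(n^{-1/4}).
\end{equation}
This proves the claim on $K$ in (1). The bound on $\omega_t$ follows from \eqref{eq:ratio}, \eqref{eq:Kbar} and \eqref{eq:close}. The rest of (3) follows from it, because \eqref{eq:SE_P} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:offdiag}
\sum_{r<t}\abs{P(t,r)}\leq\theta\norm{D_t}_{L^2}\,\omega_t+\Op(n^{-1/4}).
\end{equation}

\smallskip
\noindent(\textbf{Step 3}). Put $\bar g_t=\E[g_t\mid Y]$. We show that
\begin{equation}\label{eq:mean}
-\Op(n^{-1/4})\leq\E[\bar g_t\bar g_s]\leq C.
\end{equation}
The vector $g$ is an odd function of the input. So its conditional mean vanishes for the input $h$. Writing $J^\lambda$ for the Jacobian at the input $\lambda Y\alpha+h$, we get
\[
\bar g_t=Y\int_0^1\sum_{r\leq t}\E[J^\lambda(t,r)\mid Y]\,\alpha_r\,d\lambda .
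\]
We replace the explicit factor $\alpha_r$ by $\bar\alpha_r\in[0,\bar\alpha_t]$, at a cost of $\Op(n^{-2/5})$. By \eqref{eq:J} and Steps 1--2, the terms with $r<t$ then have total $L^2$ norm at most $C\bar\alpha_t\bar S/\delta$. The term with $r=t$ is given by Lemma \ref{lem:moments}. Hence
\[
\bar g_t=\bar\alpha_t\big(Y(3\sigma_t^2-Y^2)+R_t\big)+\Op(n^{-2/5}),\qquad\norm{R_t}_{L^2}\leq C\kappa .
\]
Since $\sigma_t^2\leq1.21$, we have
\[
\E\big[Y^2(3\sigma_t^2-Y^2)(3\sigma_s^2-Y^2)\big]=9(1-\sigma_t^2)(1-\sigma_s^2)+6+o(1)\geq4 .
\]
Together with $\bar\alpha_t\bar\alpha_s\geq0$, this proves \eqref{eq:mean}.

\smallskip
\noindent(\textbf{Step 4}). The Gaussian vector $\xi=K^{-1}h$ has covariance $\Xi$, and $\partial g/\partial\xi=DG$ by \eqref{eq:J}. Lemma \ref{lem:cov}, applied conditionally on $Y$, gives
\[
Q(t,s)-\E[\bar g_t\bar g_s]=\sum_{r,r'}\Xi(r,r')\int_0^1\E\big[D_tG(t,r)D'_sG'(s,r')\big]\,d\rho .
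\]
By \eqref{eq:DD}, \eqref{eq:ratio} and \eqref{eq:close}, there are numbers $\beta_{tsrr'}\in[1,C]$ such that
\begin{equation}\label{eq:Qrep}
Q(t,s)-\E[\bar g_t\bar g_s]=\sum_{r,r'}\beta_{tsrr'}\bar K(t,r)\,\Xi(r,r')\,\bar K(s,r')+\Op(n^{-1/4}).
\end{equation}
Let $q_t=\max_{s,s'\leq t}Q(s,s')_-$ and $q_{-1}=0$. By \eqref{eq:SE_Xi},
\[
\Xi(r,r')_-\leq\eta\theta(q_{r-1}+q_{r'-1})+\Op(n^{-1/4}).
\]
Insert this into \eqref{eq:Qrep} and use \eqref{eq:mean}. In each term, bound the factor $\bar K$ whose index carries $q$ by \eqref{eq:Gcrude} and \eqref{eq:close}, and sum the other factor by \eqref{eq:Kbar}. We find that $q$ satisfies the inequality \eqref{eq:loop}. Hence $q_t\prec n^{-1/4}$, and so $\Xi\geq-\Op(n^{-1/4})$ entrywise.

Finally, $\Sigma=K\Xi K^\top=\bar K\Xi\bar K^\top+\Op(n^{-1/4})$. This completes the proof of (1). Claim (2) follows from \eqref{eq:mean}, \eqref{eq:Qrep} and $1\leq\beta_{tsrr'}\leq C$.
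\end{proof}

The constants in Lemma \ref{lem:pos} do not depend on $C_1$, since its proof uses only $1\leq\bar S\leq\delta^{4/5}$.

\subsubsection{Proof of Proposition \ref{prop:trace}}

\noindent(\textbf{Step 1}). We prove (1) by induction, starting from $S_0=\eta$. Let $t_1\leq\tau$, and suppose that $S_t\leq\bar S$ for $t<t_1$. The identity $K=I+ZPK$ gives
\begin{equation}\label{eq:Srec}
S_{t+1}\leq\eta+\sum_{s\leq t}\abs{P(t,s)}S_s .
\end{equation}
By \eqref{eq:Pdiag} and Lemma \ref{lem:pos}(3) on $[0:t_1-1]$, it follows that $S_{t_1}\leq2\bar S$. So Lemma \ref{lem:pos} applies on $[0:t_1]$. Then \eqref{eq:SE_Sigma} gives
\[
\Sigma(t+1,s)=P(t,t)\Sigma(t,s)+O(\theta\bar S),\qquad t<t_1,\ s\leq t_1 .
\]
Taking $s=t+1$ and then $s=t$, we get $\sigma_{t+1}^2=P(t,t)^2\sigma_t^2+O(\theta\bar S)$. As $1/2\leq\sigma_t\leq1.1$, this proves \eqref{eq:key} for $t<t_1$. Dividing the last display by $\sigma_{t+1}$ and summing over time, we also get
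\begin{equation}\label{eq:slow}
\Sigma(t,s)=\sigma_t\sigma_s+O(\abs{t-s}\theta\bar S),\qquad s,t\leq t_1 .
\end{equation}

\smallskip
\noindent(\textbf{Step 2}). Suppose that $[0:t_1]$ is split into $N$ intervals $I$, such that $\Sigma(s,s')\geq1/8$ whenever $s$ and $s'$ lie in the same interval. By \eqref{eq:SE_Xi},
\[
\sigma_{t_1}^2=\sigma_0^2K(t_1,0)^2+\frac{\eta^2}\delta\sum_{s,s'<t_1}K(t_1,s+1)Q(s,s')K(t_1,s'+1)+o(1).
\]
By Lemma \ref{lem:pos}, every summand is at least $-\Op(n^{-1/4})$. So we may keep only the pairs that lie in a common interval, and obtain
\[
K(t_1,0)^2+\frac1\delta\sum_I\Big(\eta\sum_{s\in I}\abs{K(t_1,s+1)}\Big)^2\leq C .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:SN}
S_{t_1}^2\leq C\delta N .
\end{equation}

We apply this to two partitions. By Lemma \ref{lem:apriori}(1)--(2), the path $(w_t)_{t\leq t_1}$ for $B_0$ can be split into $N\leq C\sqrt{\log n}\leq C\sqrt\delta$ pieces of diameter at most $1/4$, and $\Sigma\geq1/8$ on each piece. Hence $S_{t_1}\leq C\delta^{3/4}\leq\delta^{4/5}$.

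By \eqref{eq:slow}, we may also take $N\leq C(1+T\theta\bar S)$. This gives
\[
S_{t_1}^2\leq C(\delta+C_1\log^2n).
\]
If $\delta\leq C_1\log^2n$, it follows that $S_{t_1}\leq C_1\log n$, provided $C_1$ is large. If $\delta>C_1\log^2n$, then $T\theta\bar S\leq4$. In this case \eqref{eq:key} gives, for $s\leq t<t_1$,
\[
\frac{K(t+1,s)}{\sigma_{t+1}}=\frac{K(t,s)}{\sigma_t}+O(\theta\bar S)\max_{r\leq t}\frac{\abs{K(r,s)}}{\sigma_r}.
\]
So $\abs{K(t_1,s)}\leq C$, and again $S_{t_1}\leq C_1\log n$. Thus $S_{t_1}\leq\bar S$, which proves (1).

\smallskip
\noindent(\textbf{Step 3}). We turn to (2), and begin with an observation. Suppose that the bounds in (2) hold for $\tau\leq t<t_1$. Let $b\geq0$, and let $v$ be a nonnegative sequence with
\begin{equation}\label{eq:obs1}
v_{t+1}\leq\sum_{s\leq t}\abs{P(t,s)}v_s+\eta\eps v_t+\eta b,\qquad\tau\leq t<t_1 .
\end{equation}
Put $M_t=\max_{s\leq t}v_s$. For $t<\tau'$ we have $M_{t+1}\leq(1+3\eta)M_t+\eta b$. For $t\geq\tau'$ we have $v_{t+1}\leq(1-\eta/2)M_t+\eta b\leq\max(M_t,2b)$. Therefore
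\begin{equation}\label{eq:obs2}
\max_{t\leq t_1}v_t\leq C_\kappa\Big(b+\max_{t\leq\tau}v_t\Big).
\end{equation}

Under the same supposition, we now prove (2) at $t=t_1$. By \eqref{eq:Srec} and \eqref{eq:obs2}, $S_t\leq C_\kappa\bar S$ for $t\leq t_1$. So Lemma \ref{lem:moments} applies. The bounds on $P(t_1,t_1)$ follow from \eqref{eq:Pdiag} and (A2).

Since $G=I+Z(P-\theta D)G$ and $\norm{D_t}_{L^2}\leq C$, the sequence $\omega_t$ satisfies \eqref{eq:obs1} with $b=C$. By Lemma \ref{lem:pos}(3) and \eqref{eq:obs2}, we get $\omega_{t_1}\leq C_\kappa\bar S$. The inequality \eqref{eq:offdiag} is valid at all times, so
\[
\sum_{s<t_1}\abs{P(t_1,s)}\leq C_\kappa\eta\bar S/\delta\leq\eta\eps .
\]
This completes the induction. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:finish}

The trace control yields a maximum principle for the equation \eqref{eq:rep_u}.

\begin{proposition}\label{prop:max}
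Let $\abs y\leq3\sqrt{\log n}$ and $\max_t\abs{z_t}\leq12\sqrt{\log n}$. If $u=z-\theta KZg$ with $g_t=g(u_t,y)$, then $\max_{t\leq T}\abs{u_t}\leq C_\kappa\sqrt{\log n}$.
\end{proposition}

\begin{proof}
Put $d=u-z$. Then $K^{-1}d=-\theta Zg$, that is,
\[
d_0=0,\qquad d_{t+1}=\sum_{s\leq t}P(t,s)d_s-\theta g_t .
\]
By \eqref{eq:key}, the sequence $\bar d_t=d_t/\sigma_t$ satisfies
\[
\bar d_{t+1}-\bar d_t=-\frac{\theta g_t}{\sigma_{t+1}}+O(\theta\bar S)\max_{s\leq t}\abs{\bar d_s},\qquad t<\tau .
\]
Let $R=C_2\sqrt{\log n}$ for a large universal constant $C_2$, and take $C_0\geq2C_2$. We claim that $\abs{\bar d_t}\leq R$ for $t\leq\tau$.

Suppose this holds up to a time $t<\tau$. Then $\abs{u_t}\leq2R\leq L$, and \eqref{eq:gbounds} shows that $\abs{\bar d_{t+1}-\bar d_t}\leq R/2$. This settles the case $\abs{\bar d_t}\leq R/2$. If $\bar d_t>R/2$, then $u_t\geq R/5$, so $g_t=(u_t^2-y^2)u_t\geq cR^3$. Hence
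\[
\bar d_{t+1}-\bar d_t\leq\theta R\,(-cR^2+CC_1\log n)<0 .
\]
The case $\bar d_t<-R/2$ is symmetric. This proves the claim.

For $t\geq\tau$, the sequence $\abs{d_t}$ satisfies \eqref{eq:obs1} with $b=\max_t\abs{z_t}$, by \eqref{eq:gbounds}. Now apply \eqref{eq:obs2}.
\end{proof}

It remains to bound the fields $h_{i,t}$ for the random pair $(\hat\alpha,\hat\tau)$. A union bound over all of $\mathcal A$ would lose a factor $\sqrt{\log n}$, so this needs a separate argument.

\begin{proposition}\label{prop:field}
Outside an event of probability $o(1)$, the following holds. If $\tilde\alpha_{\hat\tau}>0$, then the iteration driven by $\hat\alpha$ satisfies $\norm{w_t-\tilde w_t}\prec n^{-2}$ and $\abs{h_{i,t}}\leq5\sqrt{\log n}$ for all $i\in[m]$ and $t\leq T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reflecting the first coordinate of $x_0$ and of every $a_i$ preserves their joint law and changes the sign of $\tilde\alpha$. So it suffices to treat the case $\tilde\alpha_{\hat\tau}>0$.

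With probability $1-o(1)$, the pair $(y,w_0)$ is typical, $B\in\mathcal G$, the conclusions of Propositions \ref{prop:trunc} and \ref{prop:field} hold, and \eqref{eq:rep_u} holds for all pairs in $\mathcal A$. Apply \eqref{eq:rep_u} to $(\hat\alpha,\hat\tau)$, and absorb its error into $z=y_i\hat\alpha+h_i+\Op(n^{-1/2})$. Proposition \ref{prop:max} gives $\abs{u_{i,t}}\leq C_\kappa\sqrt{\log n}$. Also $\ip{a_i}{\tilde x_t}-u_{i,t}=\Op(n^{-3/2})$.

Since $C_\kappa$ does not depend on $C_0$, we may choose $C_0>C_\kappa+4$. Then $\abs{\ip{a_i}{\tilde x_t}}\leq L$ for all $i$ and all $t\leq T$. For $t>T$ the same bound holds, because $\norm{\tilde x_t-e_1}\leq1/n$.

Thus $\nabla\tilde f(\tilde x_t)=\nabla f(\tilde x_t)$ for every $t$, and so $x_t=\tilde x_t$ for every $t$. Proposition \ref{prop:trunc} now gives the theorem with $t_0=\hat\tau'$.
\end{proof}

\section{Proofs of technical results in Section \ref{sec:steps}}\label{sec:tech}

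\subsection{Proof of Lemma \ref{lem:typical}}

Properties (1) and (2) follow from Gaussian tail bounds and the weak law of large numbers. The bounds on $\norm B$ and $\norm{b_i}$ in the definition of $\mathcal G$ fail with probability at most $e^{-cn}$.

Suppose that $\max_i\abs{y_i}\leq3\sqrt{\log n}$. Lemma \ref{lem:hessian}, used at $x$ and at $e_1$, gives $\norm{\nabla^2\tilde f(x)-\nabla^2F(x)}\leq\eps$ for $\norm x\leq3$. Omitting one summand changes the Hessian by at most $CL^2/\delta\leq\eps$. So the event that $\max_i\abs{y_i}\leq3\sqrt{\log n}$ and $B\notin\mathcal G$ has probability at most $e^{-cn}$. Markov's inequality gives (3). \qed

\subsection{Proof of Lemma \ref{lem:apriori}}

\noindent(1). A regular function has gradient within $6\eps$ of $\nabla F$ on the ball of radius $3$. Hence
\begin{equation}\label{eq:radial}
w_{t+1}=\big(1+\eta(1-3\norm{w_t}^2-3\alpha_t^2)\big)w_t+O(\eta\eps),
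\end{equation}
and the same holds for $w\loo$. The scalar factor lies in $[0,1+\eta]$, and it is at most $1-2\eta$ when $\norm{w_t}\geq1$. So $\norm{w_t}\leq1.1$ by induction.

As long as $\abs{\alpha_t}\leq2\kappa$, the number $r_t=\norm{w_t}^2$ satisfies
\[
r_{t+1}-\tfrac13=\big(1-3\eta r_t(2+\eta-3\eta r_t)\big)\big(r_t-\tfrac13\big)+O(\eta\kappa^2).
\]
The first factor lies in $[0,1-\eta]$ when $1/4\leq r_t\leq1.21$. By induction,
\begin{equation}\label{eq:radial2}
-\kappa\leq\norm{w_t}^2-\tfrac13\leq\kappa+e^{-\eta t},\qquad t\leq\tau .
\end{equation}

\noindent(2). The gradient and Hessian of $\tilde f$ are bounded by $C$ on the ball of radius $3$. Therefore
\begin{align*}
\frac{\norm{w_{t+1}-w_t}^2}{2\eta}&\leq\tilde f(\alpha_t,w_t)-\tilde f(\alpha_t,w_{t+1})\\
&\leq\tilde f(\alpha_t,w_t)-\tilde f(\alpha_{t+1},w_{t+1})+C\abs{\alpha_{t+1}-\alpha_t}.
\end{align*}
By (A1), the sum of the right side over $t<\tau$ is at most $C$. The Cauchy--Schwarz inequality gives the claim.

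\smallskip
\noindent(3). By regularity, all eigenvalues of $H_r'$ are at most $C$. They are at least $-C\kappa$ for $r\leq\tau$, by \eqref{eq:radial2}. They are at least $-2$ for $\tau<r<\tau'$, and nonnegative for $r\geq\tau'$, by (A2). The claim follows.

\smallskip
\noindent(4). As long as $\norm{w'_t-w_t}\leq\kappa$, the mean value theorem and (3) bound the difference by $n^{C\kappa}\zeta$. If $n^{C\kappa}\zeta\leq\kappa$, this gives the claim by induction. Otherwise it follows from $\norm{w'_t-w_t}\leq4$. \qed

\subsection{Proof of Proposition \ref{prop:trunc}}\label{sec:proof_trunc}

Call $(x_t)$ a \emph{$\zeta$-orbit} of $\Psi$ if $\norm{x_{t+1}-x_t+\eta\nabla\Psi(x_t)}\leq\eta\zeta$ for all $t$.

\begin{lemma}\label{lem:cone}
Let $(\alpha_t,w_t)$ and $(\alpha'_t,w'_t)$ be $\zeta$-orbits of a regular function, with $\zeta\leq n^{-2/5}$ and $w_0'=w_0$ of norm $1+o(1)$. Suppose that $\abs{\alpha_t},\abs{\alpha'_t}\leq2\kappa$ for $t\leq\tau$, where $\tau\leq T$. Put $\Delta_t=\alpha_t-\alpha_t'$ and $E_t=\norm{w_t-w_t'}$.
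\begin{enumerate}
\item If $\zeta=0$, then $\abs{\Delta_\tau}\geq c(1+\eta)^\tau\abs{\Delta_0}$.
\item If $\abs{\Delta_0}\leq\zeta$, there is $t_*\leq\tau+1$ with the following properties. For $t<t_*$ we have $\abs{\Delta_t}+E_t\prec\zeta$. For $t_*\leq t\leq\tau$, the numbers $\Delta_t$ are nonzero, have the same sign, and increase in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
Both orbits satisfy \eqref{eq:radial}, and hence \eqref{eq:radial2}. So $\lambda_t=3\norm{w_t}^2-1$ lies in $[-3\kappa,3]$, and $\lambda_t\leq1/2$ when $\eta t\geq2$. If $E_t\leq4\kappa$, the Hessian on the segment between the two orbits is within $C\kappa$ of
\[
\nabla^2F(0,w_t)=\diag\big(\lambda_t-2,\ \lambda_tI+6w_tw_t^\top\big).
\]
With $\gamma_t=C\kappa(\abs{\Delta_t}+E_t)+2\zeta$, it follows that
\begin{equation}\label{eq:cone}
\big\lvert\Delta_{t+1}-(1+2\eta-\eta\lambda_t)\Delta_t\big\rvert\leq\eta\gamma_t,\qquad E_{t+1}\leq(1-\eta\lambda_t)E_t+\eta\gamma_t .
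\end{equation}

If $\zeta=0$, then \eqref{eq:cone} preserves the inequality $E_t\leq\abs{\Delta_t}$, which implies $E_t\leq4\kappa$. At each step, $\abs{\Delta_t}$ is multiplied by at least $1-2\eta$, and by at least $1+\eta$ once $\eta t\geq2$. This proves (1).

For (2), put $\zeta_t=\zeta e^{C'\kappa\eta t}\log n$ with $C'$ a large universal constant, so that $\zeta_t\prec\zeta$. Let $t_*$ be the first $t\leq\tau$ with $\abs{\Delta_t}>\zeta_t$, or $\tau+1$ if there is none. By \eqref{eq:cone} and induction, $E_t\leq\zeta_t$ for $t\leq\min(t_*,\tau)$.

Suppose that $t_*\leq\tau$. Then $\eta t_*\geq2$, because \eqref{eq:cone} gives $\abs{\Delta_t}+E_t\leq C\zeta$ while $\eta t\leq2$. At time $t_*$ we have $\abs{\Delta_t}>\max(E_t,\zeta\log n)$. By \eqref{eq:cone} this inequality persists, and $\Delta_{t+1}/\Delta_t\geq1+\eta$.
\end{proof}

We now prove the proposition. We may assume that $(y,w_0)$ is typical, $B\in\mathcal G$ and $\abs{\tilde\alpha_0}\leq n^{-0.45}$.

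\smallskip
\noindent(\textbf{Step 1}). Fix the data and $w_0$. By Lemma \ref{lem:cone}(1), the set of values of $\tilde\alpha_0$ for which $\hat\tau>2\eta^{-1}\log n$ has diameter at most $C/n$. The density of $\tilde\alpha_0$ is at most $\sqrt n$, so this set has probability $o(1)$. Also $\abs{\tilde\alpha_{\hat\tau}}\leq(1+3\eta)\kappa+C\eta\eps\leq3\kappa/2$.

\smallskip
\noindent(\textbf{Step 2}). Let $w_t^\circ$ be the iteration \eqref{eq:driven} with $\alpha\equiv0$. It does not depend on the signs of the $y_i$. Conditionally on $B$, $w_0$ and $(\abs{y_i})_i$, the quantity
\[
\partial_\alpha\tilde f(0,w_t^\circ)=\frac1m\sum_ig(\ip{b_i}{w_t^\circ},y_i)\,y_i
\]
is therefore a sum with independent random signs. Its conditional variance is at most $9L^6\norm{Bw_t^\circ}^2/m^2$, which is $\Op(1/n)$ when $B\in\mathcal G$. By Hoeffding's inequality, with probability $1-o(1)$ the sequence $(0,w_t^\circ)_{t\leq T}$ is an $n^{-0.45}$-orbit of $\tilde f$.

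Compare this orbit with $\tilde x$ by Lemma \ref{lem:cone}(2). If $\tilde\alpha_{\hat\tau}>0$, we find that $\hat\alpha$ satisfies (A1) with $\bar\alpha_t=\tilde\alpha_t\mathbf 1_{t\geq t_*}$.

\smallskip
\noindent(\textbf{Step 3}). Gradient descent for $F$ multiplies $\alpha$ by $1+3\eta(1-\norm x^2)$ and $w$ by $1+\eta(1-3\norm x^2)$. Start it from $\kappa\leq\alpha\leq2\kappa$ and $\norm w\leq1.1$. Then $\norm x\leq1.2$ at all times, and $\norm w/\alpha$ is multiplied by at most $1-\eta$ at each step. So after $C_\kappa/\eta$ steps we have $\norm w\leq10^{-3}$ from then on, while $\alpha$ is still bounded below in terms of $\kappa$. The recursion for $\alpha$ brings it within $10^{-3}$ of $1$ in a further $C_\kappa/\eta$ steps. This defines $T_1$.

Over $\lceil T_1/\eta\rceil$ steps, the iterates for $\tilde f$ and $F$ differ by at most $C_\kappa\eps$. So $\norm{\tilde x_{\hat\tau'}-e_1}\leq1/200$. On the ball of radius $1/100$ around $e_1$, the Hessian of a regular function has its spectrum in $[1,7]$. Also $\nabla\tilde f(e_1)=0$, because $\max_i\abs{y_i}\leq L$. This gives the stated linear convergence, and with it (A2). \qed

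\subsection{Proof of Proposition \ref{prop:loo}}

\noindent(\textbf{Step 1}). We first prove concentration. Let $B,B'\in\mathcal G$ and $\zeta=\norm{B-B'}_F/\sqrt m$. Primes denote quantities computed from $B'$. By \eqref{eq:gbounds}, the sequence $w'$ satisfies the recursion for $B$ up to $\Op(\zeta)$ per step. Lemma \ref{lem:apriori}(4) gives $\norm{w_t-w'_t}\prec\zeta$. Hence $\norm{Bw_t-B'w_t'}\prec\sqrt m\,\zeta$. Since $g'$ is $6L$-Lipschitz, we get $\norm{H_t-H_t'}_F\prec\sqrt m\,\zeta$. Telescoping the products, we obtain
\[
\abs{K_B(t,s)-K_{B'}(t,s)}\leq n^{-1/2}\norm{\Phi(t,s)-\Phi'(t,s)}_F\prec\zeta .
\]

So the entries of $K_B$ and $\Sigma_B$ are $\Op(n^{-1/2})$-Lipschitz functions on $\mathcal G$. Extend them to all matrices with the same Lipschitz constant, and apply Gaussian concentration. With overwhelming probability, $B\in\mathcal G$ and these entries are within $\Op(n^{-1/2})$ of deterministic values. Let $B_0$ be any matrix in this event.

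\smallskip
\noindent(\textbf{Step 2}). Fix $i$, and put $\Delta_t=w_t-w_t\loo$. Let $\bar H_t$ be the average of $\nabla_w^2\tilde f\loo(\alpha_t,\cdot)$ over the segment from $w_t\loo$ to $w_t$. Then
\begin{equation}\label{eq:Delta}
\Delta_{t+1}=(I-\eta\bar H_t)\Delta_t-\frac\eta m\,g_{i,t}\,b_i,\qquad u_{i,t}=\alpha_ty_i+h_{i,t}+\ip{b_i}{\Delta_t}.
\end{equation}
By independence, $h_{i,t}\prec1$ with overwhelming probability. By \eqref{eq:Ldelta} and \eqref{eq:gbounds},
\[
\frac\eta m\abs{g_{i,t}}\norm{b_i}\leq\eta\eps\norm{\Delta_t}+\Op(n^{-1/2}).
\]
Lemma \ref{lem:apriori}(3) and induction give $\norm{\Delta_t}\prec n^{-1/2}$. Hence $u_i,g_i\prec1$. The same lemma gives $G_i\prec1$.

\smallskip
\noindent(\textbf{Step 3}). Define the products $\bar\Phi$, $\check\Phi$ and $\Phi\loo$ in the same way as $\Phi$, with $H_t$ replaced respectively by
\[
\bar H_t,\qquad\check H_t=\nabla^2_w\tilde f\loo(\alpha_t,w_t),\qquad H_t\loo=\nabla^2_w\tilde f\loo(\alpha_t,w_t\loo).
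\]
Unrolling \eqref{eq:Delta}, and using $H_t=\check H_t+m^{-1}D_i(t,t)b_ib_i^\top$, we get the exact identities
\begin{align*}
\ip{b_i}{\Delta_t}&=-\theta\sum_{s<t}\frac{\ip{b_i}{\bar\Phi(t,s+1)b_i}}n\,g_{i,s},\\
G_i(t,s)&=\frac{\ip{b_i}{\check\Phi(t,s)b_i}}n-\theta\sum_{s\leq r<t}\frac{\ip{b_i}{\check\Phi(t,r+1)b_i}}n\,D_i(r,r)\,G_i(r,s).
\end{align*}
So it suffices to prove that, for $\Phi^\sharp\in\{\bar\Phi,\check\Phi\}$,
\begin{equation}\label{eq:quad}
n^{-1}\ip{b_i}{\Phi^\sharp(t,s)b_i}=K_B(t,s)+\Op(n^{-1/2}).
\end{equation}

We use the replacement argument of \cite{BHX}. The corresponding Hessians satisfy $H^\sharp_r-H_r\loo=m^{-1}\sum_{j\neq i}\nu_{j,r}b_jb_j^\top$, where $\norm{\nu_{\cdot,r}}\leq6L\norm{B\Delta_r}\prec1$. Telescoping gives
\begin{align*}
&\ip{b_i}{(\Phi\loo-\Phi^\sharp)(t,s)b_i}\\
&\qquad=\frac\eta m\sum_{s\leq r<t}\sum_{j\neq i}\ip{b_i}{\Phi\loo(t,r+1)b_j}\,\nu_{j,r}\,\ip{b_j}{\Phi^\sharp(r,s)b_i}.
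\end{align*}
The vector $\Phi\loo(t,r+1)b_j$ is independent of $b_i$. So the first inner product is $\Op(\sqrt n)$ with overwhelming probability. Also $\norm{B\Phi^\sharp(r,s)b_i}\prec n$. By the Cauchy--Schwarz inequality in $j$, the right side is $\Op(\sqrt n)$.

Next, the Hanson--Wright inequality gives, with overwhelming probability,
\[
\ip{b_i}{\Phi\loo(t,s)b_i}=\tr\Phi\loo(t,s)+\Op(\sqrt n).
\]
Finally $\norm{H_r-H_r\loo}_F\prec1$, so $\tr\Phi\loo(t,s)=\tr\Phi(t,s)+\Op(\sqrt n)$. This proves \eqref{eq:quad}. \qed

\subsection{Proof of Proposition \ref{prop:SE}}

The definitions give the exact identities
\begin{align*}
K_B(t+1,s)&=K_B(t,s)-\frac\eta m\sum_i(D_iG_i)(t,s)&&(s\leq t),\\
\Sigma_B(t+1,s)&=\Sigma_B(t,s)-\frac\eta m\sum_ig_{i,t}\,(u_{i,s}-\alpha_sy_i)&&(s\leq T).
\end{align*}
Let $\Omega$ be the event of Proposition \ref{prop:loo}, and fix $i$. Given the other rows of $B$, the vector $h_i$ is centered Gaussian. Its covariance is the Gram matrix $\Sigma\loo$ of the vectors $w_t\loo$, which equals $\Sigma+\Op(n^{-1/2})$ on $\Omega$.

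On an enlarged probability space, write $h_i=(\Sigma\loo)^{1/2}\chi$ with $\chi$ standard Gaussian, and put $h=\Sigma^{1/2}\chi$. Positive semidefinite matrices satisfy $\norm{M_1^{1/2}-M_2^{1/2}}\leq\norm{M_1-M_2}^{1/2}$. So $h_i-h=\Op(n^{-1/4})$ with overwhelming probability.

Let $U,D,G$ be built from this $h$ and $Y=y_i$. Subtracting \eqref{eq:scalar} from \eqref{eq:rep_u} gives
\[
(I+\theta KZ\tilde D)(u_i-U)=\Op(n^{-1/4}),
\]
where $\tilde D$ is diagonal with $\theta\abs{\tilde D}\leq\eta\eps$. By \eqref{eq:Gcrude} applied to $\tilde D$, we get $u_i-U=\Op(n^{-1/4})$. Hence $g_i-g$ and $D_i-D$ are $\Op(n^{-1/4})$. By \eqref{eq:rep_G}, so is $G_i-G$.

Now multiply the two exact identities by $\mathbf 1_\Omega$ and take expectations. Their summands are $\Op(1)$ on $\Omega$, and the corresponding terms of the scalar process are $\Op(1)$ in $L^2$. So the exceptional events are negligible. Using \eqref{eq:J}, we obtain, up to $\Op(n^{-1/4})$,
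\begin{gather*}
K=I+Z(I-\eta\E J)K,\\
\Sigma(t+1,s)=\Sigma(t,s)-\eta\,\E\big[g_t\big(h_s-\theta(KZg)_s\big)\big].
\end{gather*}
Since $\E J\prec1$, the first relation and a Neumann series give
\[
K^{-1}=I-Z(I-\eta\E J)+\Op(n^{-1/4}).
\]
This proves \eqref{eq:SE_P}, and shows that $K^{-1}\prec1$. In the second relation, Gaussian integration by parts gives $\E[g_th_s]=((\E J)\Sigma)(t,s)$. This proves \eqref{eq:SE_Sigma}.

Equation \eqref{eq:SE_Sigma} says that $K^{-1}\Sigma$ and $\eta\theta ZQZ^\top K^\top$ agree outside row $0$, up to $\Op(n^{-1/4})$. Multiplying on the right by $(K^{-1})^\top$ gives \eqref{eq:SE_Xi} outside row $0$. The remaining entries follow from the symmetry of $\Xi$ and from $\Xi(0,0)=\sigma_0^2$. \qed

\subsection{Proof of Proposition \ref{prop:field}}

We work on the event used in the proof of Proposition \ref{prop:trunc}. We also assume that the conclusion of Proposition \ref{prop:loo} holds for all pairs in $\mathcal A$. The bound $\norm{w_t-\tilde w_t}\prec n^{-2}$ follows from Lemma \ref{lem:apriori}(4).

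Fix $i$. Let $\mathcal A_i$ be the set of pairs $(\alpha,\tau)\in\mathcal A$ with $\abs{\alpha_0}\leq n^{-2/5}/2$ for which $(\alpha_t,w_t\loo)_{t\leq T}$ is an $n^{-2/5}$-orbit of $\tilde f\loo$ that lies within $1/100$ of $e_1$ for $t\geq\tau'$. This set does not depend on $b_i$.

It contains $(\hat\alpha,\hat\tau)$. Indeed, for that pair the sequence in question is within $\Op(n^{-1/2})$ of $\tilde x$. Its $w$-coordinates follow the recursion for $\tilde f\loo$ exactly. For the first coordinate, note that $\partial_\alpha\tilde f-\partial_\alpha\tilde f\loo=\Op(n^{-1/2})$ on the ball of radius $3$.

Group the elements of $\mathcal A_i$ according to the value of $(\tau,\alpha_\tau)$. There are at most $n^3$ classes. Apply Lemma \ref{lem:cone}(2) to two elements of one class. Since $\Delta_\tau=0$, we must have $t_*=\tau+1$. So the two orbits are within $\Op(n^{-2/5})$ of each other up to time $\tau$. This remains true up to time $T$. Indeed, the gradient step is $(1+C\eta)$-Lipschitz between $\tau$ and $\tau'$, and it is a contraction on the ball of radius $1/100$ around $e_1$.

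Choose one representative of each class, without using $b_i$, and condition on $y$, $w_0$ and the other rows of $B$. By Gaussian tail bounds, the following hold for all $t\leq T$ with probability at least $1-n^{-4}$:
\begin{align*}
\abs{h_{i,t}(\alpha)}&\leq4\sqrt{\log n}\,\norm{w_t\loo(\alpha)}&&\text{for all representatives},\\
\abs{h_{i,t}(\alpha)-h_{i,t}(\alpha')}&\leq n^\kappa\norm{w_t\loo(\alpha)-w_t\loo(\alpha')}&&\text{for all $\alpha,\alpha'$ from }\mathcal A .
\end{align*}
Since $\norm{w_t\loo}\leq1.1$, this gives $\abs{h_{i,t}}\leq5\sqrt{\log n}$ throughout $\mathcal A_i$. A union bound over $i$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section the ambient dimension is $n$. With probability $1-o(1)$, we have $\norm{a_i}^2=(1+o(1))n$ for all $i$, $\max_iy_i^2\geq(2-o(1))\log n$, and $m^{-1}\sum_iy_i^2=1+o(1)$. On this event, the matrix $H=\nabla^2f(\pm x_*)=2m^{-1}\sum_iy_i^2a_ia_i^\top$ satisfies
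\begin{equation}\label{eq:spec}
\lambda_{\max}(H)\geq\frac{3n\log n}m,\qquad\lambda_{\min}(H)\leq\frac{\tr H}n<3 .
\end{equation}

Let $\rho_0=\norm{I-\eta H}$, and let $\rho\in(0,1]$ satisfy $\rho<\rho_0$. We claim that the set of $x_0$ with $\dist(x_t)=o(\rho^t)$ is Lebesgue-null. The proof is a variant of the stable manifold argument in \cite{LSJR}.

Let $V$ be the span of the eigenvectors of $I-\eta H$ whose eigenvalues have modulus $\rho_0$. Consider two orbits in a sufficiently small ball around $x_*$, and let $\Delta$ be their difference. The inequality $\norm{\Delta_{V^\perp}}\leq\norm{\Delta_V}$ is preserved by each step, and while it holds, $\norm{\Delta_V}$ is multiplied by at least $\rho$. Let $\mathcal S$ be the set of points whose orbit stays in the ball and satisfies $\norm{x_t-x_*}=o(\rho^t)$. Then $\mathcal S$ meets each translate of $V$ in at most one point, so it is null by Fubini's theorem.

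Both $x_*$ and $-x_*$ are fixed points of the gradient step, which is continuous and odd. So every orbit with $\dist(x_t)=o(\rho^t)$ eventually enters $\mathcal S\cup(-\mathcal S)$. The gradient step is a polynomial map whose Jacobian at the origin is positive definite. Its critical set is therefore null, and preimages of null sets are null. This proves the claim.

If $m\leq\eta n\log n$, then $\rho_0\geq2$ by \eqref{eq:spec}. The claim with $\rho=1$ gives (1), and also (2) in this case. If $m>\eta n\log n$, then $\rho_0\geq1-\eta\lambda_{\min}(H)>1-3m/(n\log n)$. Statement (2) is trivial if the last number is not positive. Otherwise we take it as $\rho$ in the claim. \qed

\appendix
\section{Auxiliary results}

The first lemma uses the conventions of Section \ref{sec:steps}.

\begin{lemma}\label{lem:hessian}
With probability at least $1-e^{-cn}$, for all $\norm x\leq3$ and $\norm v=1$,
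\[
\Big\lvert\frac1m\sum_i\min\big(\ip{a_i}x^2,L^2\big)\ip{a_i}v^2-\E\big[\ip{a_1}x^2\ip{a_1}v^2\big]\Big\rvert\leq\frac\eps4 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the matrix with rows $a_i$. For a large constant $R=R(\eps)$, put $\psi(s,s')=\min(s^2,R)\min(s'^2,R)$. This function is bounded and Lipschitz. When $\norm A\leq2\sqrt m$, the average $m^{-1}\sum_i\psi(\ip{a_i}x,\ip{a_i}v)$ is Lipschitz in $(x,v)$, with a constant depending only on $R$. Apply Hoeffding's inequality on a net of size $e^{C(\eps)n}$. Since $m/n\to\infty$, this average is uniformly within $\eps^2$ of its mean, with probability at least $1-e^{-n}$. For large $R$, the mean is within $\eps^2$ of the expectation in the statement.

Put $z_i=\ip{a_i}x^2+\ip{a_i}v^2$. The $i$-th summand in the statement differs from $\psi(\ip{a_i}x,\ip{a_i}v)$ by at most $\min(z_i,L^2)\,z_i\mathbf 1_{z_i>R}$.

A submatrix of $A$ with $k$ rows has norm at most $\sqrt{n+1}+\sqrt k+s$ with probability at least $1-e^{-s^2/2}$. Take a union bound over all sets of rows. With probability at least $1-me^{-n}$, the decreasing rearrangement of $z$ satisfies
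\[
\sum_{j\leq k}z_{(j)}\leq C\big(n+k\log(em/k)\big)\quad\text{for all $k$, $x$ and $v$}.
\]
Let $k_0$ be the largest $k\leq m$ with $k\log(em/k)\leq n$. The first $k_0$ terms contribute at most $CL^2n/m\leq C\eps^2$ to the average difference. For $k>k_0$ we have $z_{(k)}\leq C\log(em/k)$. So the remaining terms contribute at most
\[
\int_0^1C^2\log^2(e/s)\,\mathbf 1_{C\log(e/s)>R}\,ds,
\]
which is at most $\eps^2$ for large $R$. The total error is at most $C\eps^2\leq\eps/4$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $b,\beta,\lambda\geq0$. Suppose that a nonnegative sequence satisfies $v_t\leq be^{\lambda\eta t}+\beta\eta\sum_{0\leq s<t}e^{\lambda\eta(t-s)}v_s$ for all $t\geq0$. Then $v_t\leq be^{(\lambda+\beta)\eta t}$.
\end{lemma}

\begin{proof}
By induction, $e^{-\lambda\eta t}v_t\leq b(1+\beta\eta)^t$.
\end{proof}

The last lemma is the Gaussian covariance representation; see \cite{BGH}.

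\begin{lemma}\label{lem:cov}
Let $\xi,\xi'$ be independent $\mathcal N(0,\Xi)$ vectors, and let $\varphi,\psi$ be Lipschitz $C^1$ functions. Then
\[
\cov\big(\varphi(\xi),\psi(\xi)\big)=\int_0^1\E\big\langle\nabla\varphi(\xi),\ \Xi\,\nabla\psi\big(\rho\xi+\sqrt{1-\rho^2}\,\xi'\big)\big\rangle\,d\rho .
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BHX} Z. Bao, Q. Han and X. Xu, A leave-one-out approach to approximate message passing, \emph{Ann. Appl. Probab.} \textbf{35} (2025); arXiv:2312.05911.

\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet, Cugliandolo--Kurchan equations for dynamics of spin-glasses, \emph{Probab. Theory Related Fields} \textbf{136} (2006).

\bibitem{BGJ} G. Ben Arous, R. Gheissari and A. Jagannath, Online stochastic gradient descent on non-convex losses from high-dimensional inference, \emph{J. Mach. Learn. Res.} \textbf{22} (2021).

\bibitem{BGH} S. G. Bobkov, F. G\"otze and C. Houdr\'e, On Gaussian and Bernoulli covariance representations, \emph{Bernoulli} \textbf{7} (2001).

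\bibitem{CHLW} J.-F. Cai, M. Huang, D. Li and Y. Wang, Nearly optimal bounds for the global geometric landscape of phase retrieval, \emph{Inverse Problems} \textbf{39} (2023).

\bibitem{CLS} E. J. Cand\`es, X. Li and M. Soltanolkotabi, Phase retrieval via Wirtinger flow: theory and algorithms, \emph{IEEE Trans. Inform. Theory} \textbf{61} (2015).

\bibitem{CCM} M. Celentano, C. Cheng and A. Montanari, The high-dimensional asymptotics of first order methods with random data, arXiv:2112.07572.

\bibitem{CCFM} Y. Chen, Y. Chi, J. Fan and C. Ma, Gradient descent with random initialization: fast global convergence for nonconvex phase retrieval, \emph{Math. Program.} \textbf{176} (2019).

\bibitem{CSX} Y. Chen, Y. Shen and X. Xu, Approximate message passing with random initialization for phase retrieval, arXiv:2608.01654.

\bibitem{CK} L. F. Cugliandolo and J. Kurchan, Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model, \emph{Phys. Rev. Lett.} \textbf{71} (1993).

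\bibitem{DGM} A. Dembo, A. Guionnet and C. Mazza, Limiting dynamics for spherical models of spin glasses at high temperature, \emph{J. Stat. Phys.} (2007).

\bibitem{EBBLY} N. El Karoui, D. Bean, P. J. Bickel, C. Lim and B. Yu, On robust regression with high-dimensional predictors, \emph{Proc. Natl. Acad. Sci. USA} \textbf{110} (2013).

\bibitem{Han} Q. Han, Long-time dynamics and universality of nonconvex gradient descent, preprint (2025).

\bibitem{KJWSM} F. Kova\v{c}evi\'c, H. C. Ji, D. Wu, M. Soltanolkotabi and M. Mondelli, Full-batch gradient descent outperforms one-pass SGD: sample complexity separation in single-index learning, preprint (2026).

\bibitem{LSJR} J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht, Gradient descent only converges to minimizers, \emph{Conference on Learning Theory} (2016).

\bibitem{LWW} K. Liu, Z. Wang and L. Wu, The local landscape of phase retrieval under limited samples, \emph{IEEE Trans. Inform. Theory} \textbf{70} (2024).

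\bibitem{MWCC} C. Ma, K. Wang, Y. Chi and Y. Chen, Implicit regularization in nonconvex statistical estimation: gradient descent converges linearly for phase retrieval, matrix completion, and blind deconvolution, \emph{Found. Comput. Math.} \textbf{20} (2020).

\bibitem{MUZ} F. Mignacco, P. Urbani and L. Zdeborov\'a, Stochasticity helps to navigate rough landscapes: comparing gradient-descent-based algorithms in the phase retrieval problem, \emph{Mach. Learn.: Sci. Technol.} \textbf{2} (2021).

\bibitem{SM} S. Sarao Mannelli, G. Biroli, C. Cammarota, F. Krzakala, P. Urbani and L. Zdeborov\'a, Complex dynamics in simple neural networks: understanding gradient flow in phase retrieval, \emph{Advances in Neural Information Processing Systems} \textbf{33} (2020).

\bibitem{SQW} J. Sun, Q. Qu and J. Wright, A geometric analysis of phase retrieval, \emph{Found. Comput. Math.} \textbf{18} (2018).

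\bibitem{TV} Y. S. Tan and R. Vershynin, Online stochastic gradient descent with arbitrary initialization solves non-smooth, non-convex phase retrieval, \emph{J. Mach. Learn. Res.} \textbf{24} (2023).

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
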